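\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hc}{h^{c}}
\newcommand{\hs}{h^{sc}}

\begin{document}

\title{A lower bound theorem for Cohen--Macaulay cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the entry $\hc_2$ of the cubical $h$-vector of a Cohen--Macaulay
cubical complex is nonnegative, and we determine when it vanishes. This answers
Adin's nonnegativity question for all complexes of dimension three, which was
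the first open case, and for cubical balls of dimension at most seven. It also
gives sharp lower bounds for all face numbers in terms of the number of
vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

The cubical $h$-vector $(\hc_0,\ldots,\hc_{n+1})$ of an $n$-dimensional cubical
complex was introduced by Adin \cite{Ad}. In several respects it behaves like the
$h$-vector of a simplicial complex: it carries the same information as the face
numbers, it is symmetric for spheres, and it is nonnegative for shellable
complexes. The simplicial $h$-vector is nonnegative more generally for
Cohen--Macaulay complexes, because there it is the Hilbert function of a quotient
of the face ring \cite{St96}. Adin asked whether the cubical $h$-vector of a
Cohen--Macaulay cubical complex is nonnegative too, and Stanley included the
question in his list of positivity problems \cite{St00}.

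It is easy to see that $\hc_0$, $\hc_1$ and $\hc_{n+1}$ are nonnegative, and
Athanasiadis \cite{At} proved the same for $\hc_n$. This answers the question for
$n\leq 2$. As far as we know, it has remained open for every other entry, the
first case being $\hc_2$ in dimension three. In this paper we settle it for $\hc_2$
in every dimension.

Call a cubical complex an \emph{$n$-tree} if it can be built from one $n$-cube by
attaching further $n$-cubes one at a time, each along a single $(n-1)$-face.

\begin{theorem}\label{T: main}
Let $K$ be a strongly connected cubical complex of dimension $n\geq 1$, for
example a Cohen--Macaulay one. Then $\hc_2(K)\geq 0$; that is,
\[
2f_1(K)\geq (n+1)f_0(K)-2^n.
\]
Equality holds if and only if $K$ is an $n$-tree.
\end{theorem}

Combined with inequalities for the other end of the vector, this has the following
consequence.

\begin{theorem}\label{T: cases}
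Let $K$ be a cubical complex of dimension $n\geq 1$ that is Cohen--Macaulay over a
field $\F$. The cubical $h$-vector of $K$ is nonnegative in each of the following
cases.
\begin{enumerate}
\item $n\leq 3$.
\item $n=4$ and $K$ is collapsible.
\item $n\leq 7$, $\F=\F_2$, and each vertex link of $K$ is a subcomplex of a
simplicial $\F_2$-homology sphere of dimension $n-1$. This includes all cubical
balls of dimension at most seven.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not answer Adin's question in general. The first case that our results leave
open is $\hc_3$ for Cohen--Macaulay complexes of dimension four. For this entry we
obtain only the bound of Theorem \ref{T: dual}, which has an error term.
\end{remark}

Our method is to order the facets and to distribute the quantity to be estimated
among them. It may help to recall how this goes for a strongly connected
simplicial complex of dimension $n$. Order the facets so that each one after the
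first shares a ridge with an earlier one. Each such facet then brings at most one
new vertex, and a new vertex brings $n$ new edges. Hence
\[
f_1\geq nf_0-\binom{n+1}{2},
\]
which is the inequality $h_2\geq 0$.

In the cubical case a facet can bring as many as $2^{n-1}$ new vertices, and these
share edges with one another. However, each of them is joined to an old vertex of
the shared ridge, and this turns out to be exactly what is needed. The count uses
only that the new faces form an upward closed family that misses a ridge. It
therefore applies also to the leading terms of local cycles, and in that form it
bounds $\hc_{n-1}$.

\bigskip

The paper is organized as follows. In Section \ref{S: background} we fix
terminology and recall the cubical $h$-vectors. Section \ref{S: count} contains the
counting lemma. In Section \ref{S: second} we prove Theorem \ref{T: main} and
deduce lower bounds for all face numbers. In Section \ref{S: top} we treat the
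entries in the upper half of the vector, and in Section \ref{S: cases} we prove
Theorem \ref{T: cases}.

\begin{remark}
For the boundary of a cubical polytope, Jockusch \cite{Jo} conjectured the stronger
inequality $\hc_2\geq \hc_1$, and a proof is given in a recent preprint of Folkerts
\cite{Fo}. We do not use that result. For such a boundary the inequality
$\hc_2\geq 0$ is immediate, since every vertex has degree at least $n+1$. Theorem
\ref{T: main} has content only when there are vertices of degree $n$, as there
often are in a ball.
\end{remark}

\section{Background}\label{S: background}

Subsection \ref{S: complexes} reviews cubical complexes and Subsection
\ref{S: hvectors} reviews their $h$-vectors. Our reference for simplicial complexes
and face rings is \cite{St96}.

\subsection{Cubical complexes}\label{S: complexes}

\begin{definition}
A \emph{cubical complex} $K$ on a finite vertex set is a family of subsets, called
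\emph{faces}, such that
\begin{enumerate}
\item the empty set and all singletons are faces,
\item the intersection of two faces is a face, and
\item for each nonempty face $F$ there is a bijection $F\to\{0,1\}^j$ taking the
faces contained in $F$ onto the vertex sets of the faces of the cube $[0,1]^j$.
\end{enumerate}
The number $j$ is the \emph{dimension} of $F$.
\end{definition}

We regard $K$ as a regular cell complex, and write $f_j=f_j(K)$ for the number of
faces of dimension $j$. Throughout, $K$ is \emph{pure} of dimension $n\geq 1$, which
means that all maximal faces have dimension $n$. These are the \emph{facets}, and
the faces of dimension $n-1$ are the \emph{ridges}. We say that $K$ is
\emph{strongly connected} if its facets can be ordered so that each one after the
first shares a ridge with an earlier one.

The faces containing a nonempty face $F$ form the face poset of a simplicial complex
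$\lk F$ of dimension $n-\dim F-1$, the \emph{link} of $F$. The complex $K$ is
\emph{Cohen--Macaulay} over a field $\F$ if $K$ and all these links have vanishing
reduced homology with coefficients in $\F$ below their respective dimensions. In
that case the links are Cohen--Macaulay simplicial complexes. It is standard that a
Cohen--Macaulay complex is strongly connected. This follows by induction on the
dimension from the connectedness of the complex and of its links of positive
dimension.

\subsection{The short and long cubical $h$-vectors}\label{S: hvectors}

The $h$-vector of a simplicial complex $\Delta$ of dimension $n-1$ is defined by
\[
\sum_{i=0}^n h_i(\Delta)t^i=\sum_{j=0}^n f_{j-1}(\Delta)\,t^j(1-t)^{n-j}.
\]

\begin{definition}[\cite{Ad}]
The \emph{short cubical $h$-vector} of $K$ is defined by
\[
\sum_{i=0}^n \hs_i t^i=\sum_{j=0}^n f_j\,(2t)^j(1-t)^{n-j}.
\]
The \emph{cubical $h$-vector} is defined by $\hc_0=2^n$ and
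\begin{equation}\label{E: rec}
\hc_i+\hc_{i+1}=\hs_i\qquad(0\leq i\leq n).
\end{equation}
\end{definition}

A $j$-face has $2^j$ vertices, so $\sum_v f_{j-1}(\lk v)=2^jf_j$. This gives the
following formula, an observation of Hetyei recorded in \cite{Ad}:
\begin{equation}\label{E: links}
\hs_i=\sum_v h_i(\lk v).
\end{equation}
Since $\hs_0=f_0$ and $\hs_1=2f_1-nf_0$, we have
\begin{equation}\label{E: low}
\hc_1=f_0-2^n\geq 0,\qquad \hc_2=2f_1-(n+1)f_0+2^n.
\end{equation}
The alternating sum of the equations \eqref{E: rec} reads
$2^n+(-1)^n\hc_{n+1}=2^n\chi(K)$. Thus, if $K$ is Cohen--Macaulay over $\F$ and
$\beta=\dim H_n(K;\F)$, then
\begin{equation}\label{E: last}
\hc_{n+1}=2^n\beta.
\end{equation}

\section{Upper sets in a cube}\label{S: count}

By an \emph{upper set} in an $n$-cube $C$ we mean a set $U$ of faces of $C$ such that
$F\in U$ and $F\subseteq G$ imply $G\in U$ for every face $G$ of $C$. If $U$ contains
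$a$ vertices and $b$ edges, we put
\[
\delta(U)=2b-(n+1)a.
\]

\begin{lemma}\label{L: count}
Let $U$ be an upper set in an $n$-cube $C$.
\begin{enumerate}
\item $\delta(U)\geq -2^n$, with equality if $U$ contains every vertex of $C$.
\item If some $(n-1)$-face $R$ of $C$ is not in $U$, then $\delta(U)\geq 0$.
\item If in the situation of part 2 we have $\delta(U)=0$, then either $U$ contains
every vertex of $C-R$, or $U$ contains no vertices and no edges.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0,1,2$ let $b_j$ be the number of edges in $U$ having exactly $j$ endpoints in
$U$. Each vertex in $U$ lies on $n$ edges of $C$, and all of them are in $U$.
Therefore $na=b_1+2b_2$, and
\begin{equation}\label{E: delta}
\delta(U)=2b_0+b_1-a.
\end{equation}
Part 1 follows because $a\leq 2^n$, and $b_0=b_1=0$ when $a=2^n$.

Now suppose that $R\notin U$. Then no vertex of $R$ is in $U$, so the vertices in $U$
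lie in the opposite face $R'=C-R$. Each of them is joined to $R$ by exactly one edge,
and these $a$ edges are counted by $b_1$. Hence $b_1-a$ is the number of edges of $R'$
with exactly one endpoint in $U$, and part 2 follows from \eqref{E: delta}.

If moreover $\delta(U)=0$, then $R'$ has no such edges and $b_0=0$. As the graph of
$R'$ is connected, $U$ contains all of its vertices or none of them. In the second
case $a=0$ and $b=b_0=0$.
\end{proof}

\section{The entry $\hc_2$}\label{S: second}

In this section we prove Theorem \ref{T: main}. The inequality is proved in
Subsection \ref{S: ineq} and the case of equality is determined in Subsection
\ref{S: equality}. In Subsection \ref{S: faces} we pass from edges to faces of all
dimensions.

\subsection{The inequality}\label{S: ineq}

Let $K$ be strongly connected. Order its facets as $C_1,\ldots,C_m$ so that, for each
$i\geq 2$, some ridge $R_i$ of $C_i$ lies in an earlier facet. Let $K_i$ be the
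subcomplex generated by $C_1,\ldots,C_i$. Let $U_i$ be the set of faces of $C_i$ that
lie in no earlier facet.

Each $U_i$ is an upper set in $C_i$, and every face of $K$ belongs to exactly one
$U_i$. The set $U_1$ consists of all faces of $C_1$, so $\delta(U_1)=-2^n$. By
\eqref{E: low},
\begin{equation}\label{E: sum}
\hc_2=2^n+\sum_{i=1}^m\delta(U_i)=\sum_{i=2}^m\delta(U_i).
\end{equation}
For $i\geq 2$ we have $R_i\notin U_i$, so $\delta(U_i)\geq 0$ by Lemma
\ref{L: count}(2). This proves that $\hc_2\geq 0$.

\begin{example}
Connectedness alone would not suffice. Let $n\geq 2$, and let $K$ consist of two
$n$-cubes meeting in a face of dimension $n-2$. Then $f_0=2^{n+1}-2^{n-2}$ and
$2f_1=n2^{n+1}-(n-2)2^{n-2}$, so $\hc_2=-2^{n-2}$.
\end{example}

\subsection{The case of equality}\label{S: equality}

If $K$ is an $n$-tree, we order its facets as they were attached. For $i\geq 2$ the set
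$U_i$ then consists of the faces of $C_i$ not contained in $R_i$. In the notation of
\eqref{E: delta} it has $b_0=0$ and $b_1=a$, so $\delta(U_i)=0$. Thus $\hc_2=0$ by
\eqref{E: sum}.

Conversely, suppose that $\hc_2=0$, and keep the notation of Subsection
\ref{S: ineq}. Then $\delta(U_i)=0$ for every $i\geq 2$. By Lemma \ref{L: count}(3),
each such $i$ is of one of two kinds:
\begin{enumerate}
\item[(a)] no vertex of $C_i-R_i$ lies in $K_{i-1}$;
\item[(b)] all vertices and edges of $C_i$ lie in $K_{i-1}$.
\end{enumerate}
In case (a) the cube $C_i$ meets $K_{i-1}$ exactly in $R_i$. So it suffices to show that
case (b) never occurs.

Suppose that $i$ is the first index of kind (b), and let $j<i$ be the least index such
that $K_j$ contains all the vertices of $C_i$. Every index $l$ with $j<l<i$ is of kind
(a), so every edge in $U_l$ has an endpoint outside $K_j$. It follows that all edges of
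$C_i$ lie in $K_j$.

By the choice of $j$, some vertex $w$ of $C_i$ belongs to $U_j$. The only edges of $K_j$
at $w$ are then the $n$ edges of $C_j$ at $w$, so these are also the $n$ edges of $C_i$ at
$w$. Now $C_i\cap C_j$ is a face of the cube $C_j$ that contains $w$ and all $n$ of its
neighbors in $C_j$. Hence $C_i\cap C_j=C_j$, which is impossible since $C_i$ and $C_j$ are
distinct facets. This completes the proof of Theorem \ref{T: main}.
\hfill\qedsymbol

\subsection{Lower bounds for all face numbers}\label{S: faces}

For simplicial polytopes, the reduction of McMullen, Perles and Walkup (see \cite{Ka})
derives lower bounds for all face numbers from the bound for edges by counting in
links. A similar count works here.

\begin{corollary}\label{C: faces}
Let $K$ be a Cohen--Macaulay cubical complex of dimension $n$. For $1\leq j\leq n$,
\[
2^jf_j\geq \binom{n}{j}f_0+\binom{n-1}{j-1}(f_0-2^n).
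\]
If $K$ is an $n$-tree then equality holds for every such $j$. Otherwise it holds for
none.
\end{corollary}

\begin{proof}
Inverting the definition of the short cubical $h$-vector gives
\[
2^jf_j=\sum_{i=0}^j\binom{n-i}{j-i}\hs_i.
\]
Here $\hs_0=f_0$ and $\hs_1=f_0-2^n+\hc_2$. The remaining $\hs_i$ are nonnegative by
\eqref{E: links}, because the links are Cohen--Macaulay. The inequality therefore follows
from Theorem \ref{T: main}. Equality for any one $j$ forces $\hc_2=0$, so that $K$ is an
$n$-tree.

For a single $n$-cube both sides are equal to $2^n\binom nj$. Attaching a cube along a ridge
increases $f_0$ by $2^{n-1}$ and increases $2^jf_j$ by
\[
2^n\binom nj-2^{n-1}\binom{n-1}{j}=2^{n-1}\left[\binom nj+\binom{n-1}{j-1}\right].
\]
So equality holds for all $n$-trees.
\end{proof}

\section{The upper half of the cubical $h$-vector}\label{S: top}

In this section $K$ is Cohen--Macaulay over $\F$, of dimension $n\geq 2$, and
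$\beta=\dim H_n(K;\F)$. In Subsection \ref{S: cycles} we apply Lemma \ref{L: count} to local
cycles. In Subsection \ref{S: spheres} we use the Lefschetz theorem for homology spheres to
carry nonnegativity from the top of the vector down to the middle.

\subsection{Local cycles and the entry $\hc_{n-1}$}\label{S: cycles}

\begin{definition}
Given any ordering $C_1,\ldots,C_m$ of the facets of $K$, call $C_i$ \emph{critical} if each of
its ridges lies in a later facet. Let $c(K)$ be the least number of critical facets, taken
over all orderings.
\end{definition}

If $K$ is collapsible then $c(K)=0$, as one sees by listing the facets in the order in which
they are collapsed.

\begin{theorem}\label{T: dual}
We have $\hc_n\geq 0$ and
\[
\hc_{n-1}\geq -2^n\bigl(c(K)-\beta\bigr).
\]
In particular, $\hc_{n-1}\geq 0$ if $K$ is collapsible.
\end{theorem}

The first inequality is due to Athanasiadis \cite{At}. We include a proof since it comes out of
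the same construction as the second.

\begin{proof}
Orient the faces of $K$ and write $[C:R]$ for the incidence numbers. For a face $F$, possibly
empty, let $Z(F)$ be the space of families $(x_C)$ of elements of $\F$, indexed by the facets
$C\supseteq F$, such that
\begin{equation}\label{E: cycle}
\sum_{C\supseteq R}[C:R]\,x_C=0\qquad\text{for every ridge }R\supseteq F.
\end{equation}
Put $z(F)=\dim Z(F)$. The space $Z(\emptyset)$ is $H_n(K;\F)$, and for nonempty $F$ the space
$Z(F)$ is isomorphic to the top reduced homology of $\lk F$. If $F\subseteq G$, then forgetting
coordinates maps $Z(F)$ to $Z(G)$.

We first express the relevant entries in terms of $z$. Since the links are Cohen--Macaulay, we
have $z(v)=h_n(\lk v)$ for a vertex $v$ and $z(e)=h_{n-1}(\lk e)$ for an edge $e$. For a pure
simplicial complex $\Delta$ of dimension $n-1$, summing over its vertices $w$ gives
\[
\sum_w h_{n-1}(\lk_\Delta w)=\sum_{j=0}^n(-1)^{n-j}\,j\,f_{j-1}(\Delta)
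=nh_n(\Delta)+h_{n-1}(\Delta).
\]
We apply this to the vertex links of $K$ and use \eqref{E: links} to obtain
\[
\sum_v z(v)=\hs_n,\qquad 2\sum_e z(e)=n\hs_n+\hs_{n-1}.
\]
By \eqref{E: rec} and \eqref{E: last}, it follows that
\begin{align}
\hc_n&=\sum_v z(v)-2^n\beta,\label{E: hn}\\
\hc_{n-1}&=2\sum_e z(e)-(n+1)\sum_v z(v)+2^n\beta.\label{E: hn1}
\end{align}

Next we choose an ordering of the facets with $c(K)$ critical ones. Let $U_i$ be the set of faces
$F\subseteq C_i$, including possibly the empty face, for which there is an $x\in Z(F)$ whose first
nonzero coordinate is $x_{C_i}$. By Gaussian elimination,
\begin{equation}\label{E: pivots}
z(F)=\#\{\,i: F\in U_i\,\}.
\end{equation}
If $F\subseteq G\subseteq C_i$, then the image of such an $x$ in $Z(G)$ still has first nonzero
coordinate $x_{C_i}$. So $U_i$ is an upper set in $C_i$.

Exactly $\beta$ of the sets $U_i$ contain the empty face, and each of these contains $2^n$
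vertices. Thus $\hc_n\geq 0$ by \eqref{E: hn} and \eqref{E: pivots}.

Finally, suppose that $C_i$ is not critical, and let $R$ be a ridge of $C_i$ that lies in no later
facet. Equation \eqref{E: cycle} for $R$ expresses $x_{C_i}$ as a linear combination of earlier
coordinates, so $R\notin U_i$. By Lemma \ref{L: count} we therefore have $\delta(U_i)\geq 0$ when
$C_i$ is not critical, and $\delta(U_i)\geq -2^n$ when it is. Now \eqref{E: hn1} and
\eqref{E: pivots} give
\[
\hc_{n-1}=\sum_{i=1}^m\delta(U_i)+2^n\beta\geq -2^nc(K)+2^n\beta.\qedhere
\]
\end{proof}

\subsection{Links contained in spheres}\label{S: spheres}

We will use the following form of the Lefschetz theorem for spheres. It is due to Adiprasito,
Papadakis and Petrotou \cite{PP, APP}; for a published proof see Karu and Xiao \cite{KX}.

\begin{theorem}\label{T: lefschetz}
Let $\Sigma$ be a simplicial $\F_2$-homology sphere of dimension $n-1$. There are a field $E$ of
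characteristic two, a linear system of parameters $\Theta$ for the face ring $E[\Sigma]$, and a
linear form $\omega$, such that multiplication by $\omega$ maps $(E[\Sigma]/\Theta)_{k-1}$ onto
$(E[\Sigma]/\Theta)_k$ for every $k\geq (n+1)/2$.
\end{theorem}

\begin{proposition}\label{P: upper}
Suppose that $K$ is Cohen--Macaulay over $\F_2$ and that each vertex link of $K$ is a subcomplex of
an $\F_2$-homology sphere of dimension $n-1$. Then $\hc_i\geq 0$ for all $i\geq (n-1)/2$.
\end{proposition}

\begin{proof}
Let $v$ be a vertex, let $\Sigma$ be such a sphere containing $\lk v$, and take $E$, $\Theta$ and
$\omega$ as in Theorem \ref{T: lefschetz}. The link is Cohen--Macaulay over $E$ and has the same
dimension as $\Sigma$. So $E[\lk v]/\Theta$ is a quotient of $E[\Sigma]/\Theta$ whose Hilbert
function is the $h$-vector of $\lk v$. Surjectivity of $\omega$ passes to this quotient, and hence
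$h_{k-1}(\lk v)\geq h_k(\lk v)$ for $(n+1)/2\leq k\leq n$.

For these $k$, equations \eqref{E: rec} and \eqref{E: links} give
\[
\hc_{k-1}-\hc_{k+1}=\hs_{k-1}-\hs_k\geq 0.
\]
We know that $\hc_{n+1}\geq 0$ by \eqref{E: last} and that $\hc_n\geq 0$ by Theorem \ref{T: dual}.
The result follows by downward induction.
\end{proof}

\section{Proof of Theorem \ref{T: cases}}\label{S: cases}

The entries $\hc_0$, $\hc_1$ and $\hc_2$ are nonnegative by the definition, by \eqref{E: low} and by
Theorem \ref{T: main}, respectively. This disposes of the case $n=1$. For $n\geq 2$, the entries
$\hc_n$ and $\hc_{n+1}$ are nonnegative by Theorem \ref{T: dual} and \eqref{E: last}.

If $n\leq 3$ there are no other entries, which proves part 1.

If $n=4$ the only other entry is $\hc_3=\hc_{n-1}$, and part 2 follows from Theorem \ref{T: dual}.

If $n\leq 7$ then $(n-1)/2\leq 3$. So under the hypotheses of part 3, Proposition \ref{P: upper}
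shows that $\hc_i\geq 0$ for all $i\geq 3$.

It remains to check that a cubical complex homeomorphic to an $n$-ball satisfies these hypotheses.
Such a complex is Cohen--Macaulay over every field. The link of an interior vertex is an
$\F_2$-homology sphere of dimension $n-1$. The link of a boundary vertex is an $\F_2$-homology ball of
dimension $n-1$, and attaching the cone over its boundary produces an $\F_2$-homology sphere of the
same dimension that contains it.
\hfill\qedsymbol

\begin{thebibliography}{10}

\bibitem{Ad}
Ron~M. Adin, \emph{A new cubical $h$-vector}, Discrete Math. \textbf{157} (1996), 3--14.

\bibitem{APP}
Karim Adiprasito, Stavros~Argyrios Papadakis, and Vasiliki Petrotou, \emph{Anisotropy, biased
pairings, and the Lefschetz property for pseudomanifolds and cycles}, arXiv:2101.07245.

\bibitem{At}
Christos~A. Athanasiadis, \emph{On the M\"obius function of a lower Eulerian Cohen--Macaulay poset},
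J. Algebraic Combin. \textbf{35} (2012), 373--388.

\bibitem{Fo}
Caius Folkerts, \emph{The lower bound theorem for cubical polytopes}, arXiv:2612.40165.

\bibitem{Jo}
William Jockusch, \emph{The lower and upper bound problems for cubical polytopes}, Discrete Comput.
Geom. \textbf{9} (1993), 159--163.

\bibitem{Ka}
Gil Kalai, \emph{Rigidity and the lower bound theorem I}, Invent. Math. \textbf{88} (1987), 125--151.

\bibitem{KX}
Kalle Karu and Elizabeth Xiao, \emph{On the anisotropy theorem of Papadakis and Petrotou}, Algebr.
Comb. \textbf{6} (2023), 1313--1330.

\bibitem{PP}
Stavros~Argyrios Papadakis and Vasiliki Petrotou, \emph{The characteristic 2 anisotropicity of
simplicial spheres}, arXiv:2012.09815.

\bibitem{St96}
Richard~P. Stanley, \emph{Combinatorics and commutative algebra}, second ed., Progress in Mathematics,
vol.~41, Birkh\"auser, Boston, 1996.

\bibitem{St00}
Richard~P. Stanley, \emph{Positivity problems and conjectures in algebraic combinatorics}, Mathematics:
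Frontiers and Perspectives, Amer. Math. Soc., Providence, RI, 2000, pp.~295--319.

\end{thebibliography}

\end{document}
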